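\documentclass[reqno,11pt]{amsart}
\usepackage{mathrsfs,amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{{\mathscr{D}_t}}
\newcommand{\idm}{\mathscr{D}}
\newcommand{\G}{{\Gamma_t}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\QQ}{\widetilde Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Elementary a priori estimates in elastodynamics]
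{An Elementary Proof of the A Priori Estimates for Free Boundary Incompressible Neo-Hookean Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the \textit{a priori} estimates of Hao and Wang for incompressible neo-Hookean elastodynamics with a free boundary in two and three dimensions. The material derivative of the pressure is divided by the pressure, and the Leibniz rule then replaces the higher order calculus on the free surface. The original energies and hypotheses are kept, all higher orders are covered as well, and only the Sobolev, interpolation and Poincar\'e inequalities in a domain are quoted.
\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible neo-Hookean body which at time $t\in[0,T]$ fills a bounded domain $\dm\subset\R^n$, $n=2$ or $3$. Its velocity $v$, pressure $p$ and deformation tensor $F$ obey
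\begin{equation}\label{eq.sys}
D_tv+\D p=\dv(FF^\top),\qquad D_tF=\D v\,F,\qquad \dv v=0,\qquad \dv F^\top=0
\end{equation}
in $\dm$. Here $\D$ is the spatial gradient, $D_t=\D_t+v\cdot\D$, $(\D v\,F)_{ij}=\D_kv_iF_{kj}$ and $(\dv F^\top)_j=\D_kF_{kj}$. Repeated indices are summed. On the surface $\G=\D\dm$, with exterior unit normal $N$, one imposes
\begin{equation}\label{eq.bc}
p=0,\qquad N_kF_{kj}=0,\qquad D_t\ \text{ is tangent to }\ \bigcup_t\,\{t\}\times\G .
\end{equation}
A solution is called smooth if the moving surface is smooth and $v,F,p$ are smooth up to it. The Taylor sign condition
\begin{equation}\label{eq.sign}
a:=-N\cdot\D p>0\quad\text{on }\G
\end{equation}
is assumed at $t=0$ only.

\textit{A priori} estimates for this problem were proved by Hao and Wang \cite{HW} with the method that Christodoulou and Lindblad \cite{CL} created for the Euler equations; see also \cite{HL} for magnetohydrodynamics. Lindblad and Luo \cite{LL} simplified the argument of \cite{CL}, while still quoting its elliptic and projection estimates. Gu and Wang \cite{GW} proved local well-posedness of \eqref{eq.sys}--\eqref{eq.bc} for the initial domain $\mathbb T^2\times(0,1)$. They use a different, Lagrangian energy, together with Alinhac's good unknowns and fractional trace and Hodge estimates. Further existence results in elastodynamics are in \cite{HH,LWZ,Tr,Zh}, and Hadamard well-posedness of the related magnetohydrodynamic problem is treated in \cite{IPTT,HY}. Our aim is a short and complete proof of the theorem of \cite{HW}.

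We recall the energies of \cite{CL,HW}. On $\G$ let $\Pi=I-N\otimes N$ be the tangential projection, applied to a tensor in every slot, and let $\theta_{ij}=\Pi_{ik}\D_kN_j$ be the second fundamental form. The injectivity radius $\iota_0(t)$ is the largest $\iota$ for which $(y,s)\mapsto y-sN(y)$ is one-to-one on $\G\times(-\iota,\iota)$. Let $d$ be the signed distance to $\G$, positive inside, and extend the normal by $N=-\D d$. Fix $0<d_0<\iota_0(0)$ and a smooth function $0\ls\eta\ls1$ with $\eta(d)=1$ for $d<d_0/4$ and $\eta(d)=0$ for $d>d_0/2$. For tensors of rank $r$ put
\[
Q(\alpha,\beta)=q^{i_1j_1}\cdots q^{i_rj_r}\alpha_{i_1\cdots i_r}\beta_{j_1\cdots j_r},
\qquad q^{ij}=\delta^{ij}-\eta(d)^2N_iN_j,
\]
so that $Q(\alpha,\beta)=\langle\Pi\alpha,\Pi\beta\rangle$ on $\G$. With $(\curl v)_{ij}=\D_iv_j-\D_jv_i$ and $(\curl F^\top)_{ijk}=\D_iF_{jk}-\D_jF_{ik}$, the energies are $E_0=\frac12\int_\dm(|v|^2+|F|^2)\,dx$ and, for $r\gs1$,
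\begin{equation}\label{eq.Er}
\begin{split}
E_r={}&\int_\dm\Big(Q(\D^rv_i,\D^rv_i)+Q(\D^rF_{ij},\D^rF_{ij})
+|\D^{r-1}\curl v|^2+|\D^{r-1}\curl F^\top|^2\Big)dx\\
&+\int_\G|\Pi\D^rp|^2\,\frac{dS}{a}.
\end{split}
\end{equation}
The surface integral is zero for $r=1$, because $\Pi\D p=0$.

As in \cite{HW}, the cutoff is a fixed part of this definition. Our constants depend on it only through an upper bound for $|\eta'|$. One may instead scale it with the initial domain, say $d_0=\iota_0(0)/2$ and $|\eta'|\ls8/d_0$. Then $|\eta'|\ls16/\iota_0(0)$, so the following theorem holds as stated under either convention.

\begin{theorem}\label{MAIN}
Fix an integer $m\gs n+1$, and set
\[
\K(0)=\max\big(\norm{\theta}_{L^\infty(\Gamma_0)},\,1/\iota_0(0)\big),\qquad
\E(t)=\norm{1/a}_{L^\infty(\G)}.
\]
There is a continuous function $\T>0$ with the following property. If a smooth solution of \eqref{eq.sys}--\eqref{eq.bc} on $[0,T]$ satisfies \eqref{eq.sign} at $t=0$, and
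\[
T\ls\T\big(\K(0),\E(0),E_0(0),\dots,E_m(0),\vol\idm_0\big),
\]
then for $0\ls t\ls T$ the condition \eqref{eq.sign} holds and
\[
\sum_{s=0}^mE_s(t)\ls2\sum_{s=0}^mE_s(0),\qquad \E(t)\ls2\E(0),\qquad \iota_0(t)\gs\tfrac23\iota_0(0).
\]
\end{theorem}

The case $m=n+1$ contains \cite[Theorem 1.1]{HW}. The main difficulty is to bound $\Pi\D^mD_tp$ in $L^2(\G)$, although the equations place only $m$ derivatives of $D_tp$ in $L^2(\dm)$. In \cite{CL,HW,LL} one passes from $\Pi\D^rp$ to covariant derivatives of $\theta$, and from these to $\Pi\D^rD_tp$. This takes projection formulas, Sobolev and interpolation inequalities on the surface, and an induction which alternates between the pressure and the geometry.

We compare $D_tp$ with $p$ directly. By \eqref{eq.sign}, any smooth $f$ vanishing on $\G$ equals $\phi p$ near $\G$ with $\phi$ smooth. In the Leibniz expansion of $\Pi\D^r(\phi p)$ the two highest derivatives of $\phi$ disappear, because $p=0$ and $\Pi\D p=0$. What is left is $\phi\,\Pi\D^rp$, which the energy controls, and products of lower order (Lemma \ref{lem.div}). This pointwise argument replaces all the tools just listed. One elliptic estimate, at the top order only, then suffices. No Lagrangian metric, boundary chart or fractional Sobolev space is used, and the only geometric quantity to be propagated is the Lipschitz constant of $N$.

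Several ingredients are due to others. The cancellation between the interior and surface integrals comes from \cite{CL}, and is outlined in Eulerian form in \cite{LL}. The cancellation of the elastic terms is that of \cite{HW}. Inequality \eqref{eq.hodge} and Lemma \ref{lem.ell} are versions of \cite[Lemma 5.5 and Proposition 5.8]{CL}, and the relation between $\iota_0$ and the Lipschitz constant of $N$ is known, see \cite{LP}. All of these are proved below. Division by a defining function is also an old device: it underlies the Hardy inequality of \cite{CS}, and the boundary value of $f/p$ occurs in \cite{Li}. We have not seen it used in place of the projection estimates.

Section \ref{sec.ref} rewrites the system and states three \textit{a priori} assumptions. Under them, the pressure is estimated in Section \ref{sec.p} and the energies in Section \ref{sec.E}. Section \ref{sec.close} recovers the assumptions and proves Theorem \ref{MAIN}. The appendix contains the facts on the distance function and the textbook inequalities that we use.

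\section{Reformulation in Terms of the Columns of $F$}\label{sec.ref}

Let $F_j$ be the $j$-th column of $F$, let $X_j=F_j\cdot\D$, and write $U=(v,F)$. Then \eqref{eq.sys} reads
\begin{equation}\label{eq.col}
D_tv+\D p=X_jF_j,\qquad D_tF_j=X_jv,\qquad \dv v=\dv F_j=0,
\end{equation}
and each $F_j$ is tangent to $\G$. Hence, for any smooth $f$,
\begin{equation}\label{eq.transport}
\frac d{dt}\int_\dm f\,dx=\int_\dm D_tf\,dx,\qquad \int_\dm X_jf\,dx=0.
\end{equation}
In particular $\vol\dm$ is constant. So is $E_0$, since $\frac12D_t|U|^2=X_j(v\cdot F_j)-\dv(pv)$. The divergence of the first equation in \eqref{eq.col}, and \eqref{eq.bc}, give
\begin{equation}\label{eq.lap}
\Delta p=\D_iF_{kj}\,\D_kF_{ij}-\D_iv_k\,\D_kv_i\ \text{ in }\dm,\qquad p=D_tp=0,\quad \D p=-aN\ \text{ on }\G.
\end{equation}

Put $E=E_0+\dots+E_m$ and
\[
K(t)=\sup_{x\ne y\in\G}\frac{|N(x)-N(y)|}{|x-y|}.
\]
By Lemma \ref{lem.collar}, $K(t)=1/\iota_0(t)$. Fix an integer
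\begin{equation}\label{eq.M}
M\gs\K(0)+\E(0)+E(0)+\vol\idm_0 .
\end{equation}
Until the proof of Theorem \ref{MAIN} at the end of Section \ref{sec.close}, we work on an interval $[0,T_*]$, $T_*\ls1$, on which the \textit{a priori} assumptions
\begin{equation}\label{eq.A}
E(t)\ls2E(0),\qquad \min_\G a\gs\frac1{2\E(0)},\qquad K(t)\ls\frac32K(0)
\end{equation}
hold. Constants $C$, and those implicit in $O(\cdot)$, depend only on $M$, $m$ and the bound for $|\eta'|$. We write $\norm f_k^2=\sum_{j\ls k}\int_\dm|\D^jf|^2dx$. Note that $m\gs3$. Since $\iota_0(t)\gs2/(3M)$, Lemma \ref{lem.sob} applies to $\dm$ with $\rho=1/(2M)$, and we use it freely.

\begin{lemma}\label{lem.U}
One has $\norm U_m^2\ls CE$. In particular $|U|+|\D U|\ls C$.
\end{lemma}

\begin{proof}
It suffices to apply to $v$ and each $F_j$, for $1\ls r\ls m$, the pointwise inequality
\begin{equation}\label{eq.hodge}
|\D^rw|^2\ls C\big(Q(\D^rw_i,\D^rw_i)+|\D^{r-1}\dv w|^2+|\D^{r-1}\curl w|^2\big),
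\end{equation}
valid for any vector field $w$. To prove it at a given point, rotate the axes so that $q=\operatorname{diag}(1,\dots,1,1-\eta^2)$ there. The first term on the right then controls all derivatives of order $r$ which contain no $\D_n$. The identities
\[
\D_nw_i=\D_iw_n+(\curl w)_{ni}\quad(i<n),\qquad \D_nw_n=\dv w-\sum_{i<n}\D_iw_i,
\]
differentiated $r-1$ times, remove the factors $\D_n$ from the others one at a time.
\end{proof}

\begin{lemma}\label{lem.q}
In $\dm$ one has $|\D(\eta(d)N)|+|\D q|+|D_tq|\ls C$.
\end{lemma}

\begin{proof}
Only the region $0\ls d\ls d_0/2$ matters, and there $Kd\ls3/4$ by \eqref{eq.A}. By Lemma \ref{lem.collar}, $N$ and the nearest boundary point $\bar x=x+dN$ are smooth there, with gradients $O(1)$. They are smooth in $t$ too, by the inverse function theorem. Let $y(t)$ be the boundary particle which is at $\bar x$ at a given time. The function $|y(t)-x|-d(t,x)$ is nonnegative and vanishes at that time, so $\D_td=N\cdot v(\bar x)$. Thus $\D_td$ and $\D_tN=-\D\big(N\cdot v(\bar x)\big)$ are $O(1)$ by Lemma \ref{lem.U}. The claim follows from the chain rule.
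\end{proof}

\begin{lemma}
For smooth $f,g,w$ the following trace, product and commutator estimates hold:
\begin{gather}
\norm f_{L^2(\G)}^2\ls C\norm f_0\norm f_1,\qquad \norm f_{L^4(\G)}\ls C\norm f_1,\label{eq.trace}\\
\norm{fg}_k\ls C\norm f_{m-1}\norm g_k\quad(0\ls k\ls m-1),\label{eq.prod}\\
\norm{[\D^r,w\cdot\D]f}_0\ls C\norm w_m\norm f_m\quad(1\ls r\ls m).\label{eq.comm}
\end{gather}
\end{lemma}

\begin{proof}
The divergence theorem for $|f|^s\eta(d)N$ gives $\int_\G|f|^s\ls C\int_\dm|f|^{s-1}(|f|+|\D f|)$. Taking $s=2,4$ and using $H^1\subset L^6$, we get \eqref{eq.trace}. Next,
\[
\norm{\,|\D^if|\,|\D^jg|\,}_0\ls C\norm f_{m-1}\norm g_k\qquad\text{if } i+j\ls k\ls m-1.
\]
Indeed, put $f$ in $L^\infty$ if $i=0$, put $g$ in $L^\infty$ if $i=m-1$, and otherwise put both factors in $H^1\subset L^4$. This gives \eqref{eq.prod}. Applied to $\D w$ and $\D f$ with $k=m-1$, it gives \eqref{eq.comm}.
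\end{proof}

\section{The Pressure Estimates}\label{sec.p}

In this section the time is fixed. We begin with the elliptic estimate.

\begin{lemma}\label{lem.ell}
If $f$ is smooth and vanishes on $\G$, then for every $\delta>0$,
\[
\norm f_m\ls\delta\norm{\Pi\D^mf}_{L^2(\G)}+C_\delta\norm{\Delta f}_{m-2}.
\]
\end{lemma}

\begin{proof}
Let $h=\D^{m-2}f$ and $b=\norm{\Pi\D^mf}_{L^2(\G)}$, and consider the vector field
\[
W_i=q^{il}Q(\D_kh,\D_k\D_lh)-q^{kl}Q(\D_ih,\D_k\D_lh).
\]
The third derivatives of $h$ cancel in its divergence, so by Lemma \ref{lem.q},
\[
\dv W=Q(\D^{m-1}\D_kf,\D^{m-1}\D_kf)+O\big((|\Delta h|+|\D h|)\,|\D^2h|\big).
\]
On $\G$ we have $q=\Pi$ and $N_iq^{il}=0$, so $|N\cdot W|\ls C|\D^{m-1}f|\,|\Pi\D^mf|$. Integrate $\dv W$ over $\dm$, and use \eqref{eq.hodge} with $w=\D f$ and $r=m-1$. This gives
\[
\norm f_m^2\ls C\big(\norm f_m+b\big)\Big(\norm{\Delta f}_{m-2}+\norm f_{m-1}+\norm{\D^{m-1}f}_{L^2(\G)}\Big).
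\]
Poincar\'e's inequality and $\norm{\D f}_0^2=-\int_\dm f\Delta f\,dx$ give $\norm f_0\ls C\norm{\Delta f}_0$. By \eqref{eq.trace} and \eqref{eq.interp}, the last factor above is therefore at most $\eps\norm f_m+C_\eps\norm{\Delta f}_{m-2}$ for any $\eps>0$. We may assume $\delta b<\norm f_m$, since otherwise the lemma is trivial. Then
\[
\norm f_m\ls C(1+1/\delta)\big(\eps\norm f_m+C_\eps\norm{\Delta f}_{m-2}\big),
\]
and it remains to take $\eps$ small.
\end{proof}

\begin{lemma}\label{lem.p}
One has $\norm p_m\ls CE\ls C$, and $\norm{\Pi\D^rp}_{L^2(\G)}\ls C$ for $2\ls r\ls m$.
\end{lemma}

\begin{proof}
Since $a=|\D p|\ls C\norm p_m$, the definition \eqref{eq.Er} gives $\norm{\Pi\D^rp}_{L^2(\G)}^2\ls C\norm p_mE$. Also $\norm{\Delta p}_{m-2}\ls CE$ by \eqref{eq.lap}, \eqref{eq.prod} and Lemma \ref{lem.U}. Lemma \ref{lem.ell} with $\delta=1$ yields $\norm p_m\ls C\norm p_m^{1/2}E^{1/2}+CE$, and both claims follow.
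\end{proof}

The next lemma is the main step.

\begin{lemma}[Division by the pressure]\label{lem.div}
If $f$ is smooth and vanishes on $\G$, then
\[
\norm{\Pi\D^rf}_{L^2(\G)}\ls C\norm f_m,\qquad 2\ls r\ls m.
\]
\end{lemma}

\begin{proof}
Normalize $\norm f_m=1$. By Lemma \ref{lem.p}, the derivatives of $f$ and $p$ of order at most $m-2$ are $O(1)$, and by \eqref{eq.trace},
\[
\omega:=1+|\D^{m-1}f|+|\D^{m-1}p|\quad\text{satisfies}\quad\norm\omega_{L^4(\G)}\ls C.
\]
Since $p=0$ and $\D p\ne0$ on $\G$, Taylor's formula with $p$ as a local coordinate shows that $f=\phi p$ near $\G$, with $\phi$ smooth up to $\G$. We estimate $\phi$ only on $\G$, so the size of the neighborhood is irrelevant.

At a point of $\G$, for a constant vector $\xi$ and $\D_\xi=\xi\cdot\D$, the Leibniz rule gives
\begin{equation}\label{eq.leib}
\D_\xi^{j+1}f=-(j+1)\,a\,(\xi\cdot N)\,\D_\xi^j\phi+\sum_{i=0}^{j-1}\binom{j+1}{i}\D_\xi^i\phi\;\D_\xi^{j+1-i}p .
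\end{equation}
We use this first for transversal $\xi$ and then for tangential $\xi$.

For symmetric tensors $S$ of rank $j$, the supremum of $|S(\xi,\dots,\xi)|$ over unit vectors with $\xi\cdot N\gs1/2$ is a norm, because a polynomial vanishing on an open cone is zero. This norm is equivalent to $|S|$, uniformly in $N$ by rotation. As $a\gs1/(2M)$, \eqref{eq.leib} implies
\[
|\D^j\phi|\ls C\Big(|\D^{j+1}f|+\sum_{i=0}^{j-1}|\D^i\phi|\,|\D^{j+1-i}p|\Big).
\]
By induction, $|\D^j\phi|\ls C$ for $0\ls j\ls m-3$, and then $|\D^{m-2}\phi|\ls C\omega$.

Now take $j=r-1$ and $\xi\cdot N=0$. The first term on the right of \eqref{eq.leib} vanishes, and polarization in the tangent space gives
\[
|\Pi\D^rf|\ls C|\phi|\,|\Pi\D^rp|+C\sum_{i=1}^{r-2}|\D^i\phi|\,|\D^{r-i}p|\ls C\big(|\Pi\D^rp|+\omega^2\big).
\]
The right side is bounded in $L^2(\G)$ by Lemma \ref{lem.p} and the bound on $\omega$.
\end{proof}

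\begin{lemma}\label{lem.Dtp}
One has $\norm{D_tp}_m\ls C$, and $\norm{\Pi\D^rD_tp}_{L^2(\G)}\ls C$ for $2\ls r\ls m$.
\end{lemma}

\begin{proof}
By \eqref{eq.col}, \eqref{eq.prod} and Lemmas \ref{lem.U} and \ref{lem.p}, $\norm{D_tU}_{m-1}\ls C$. Hence $D_t\D_iU=\D_iD_tU-\D_iv_k\D_kU$ is bounded in $H^{m-2}$. Since $\Delta p$ is a quadratic form in $\D U$ with constant coefficients, every term of
\[
\Delta D_tp=D_t\Delta p+2\,\D_iv_k\,\D_i\D_kp+\Delta v\cdot\D p
\]
is a product of a factor bounded in $H^{m-1}$ and a factor bounded in $H^{m-2}$. So $\norm{\Delta D_tp}_{m-2}\ls C$ by \eqref{eq.prod}. As $D_tp=0$ on $\G$, Lemmas \ref{lem.ell} and \ref{lem.div} give $\norm{D_tp}_m\ls C\delta\norm{D_tp}_m+C_\delta$. Choose $\delta$ small, and then apply Lemma \ref{lem.div} once more.
\end{proof}

\section{The Energy Estimates of All Orders}\label{sec.E}

We first record how the boundary quantities move. Let $A$ be the matrix $A_{ik}=\D_iv_k$, so that $|A|\ls C$. Differentiating $aN=-\D p$ along the flow on $\G$ gives
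\[
(D_ta)N+aD_tN=-\D D_tp-aAN .
\]
Here $D_tN$ is tangential, while $\D D_tp$ is normal and is $O(1)$ by Lemma \ref{lem.Dtp}. Therefore
\begin{equation}\label{eq.kin}
|D_ta|\ls C,\qquad D_tN=-\Pi AN,\qquad \Pi\,D_t\Pi=\Pi A-\Pi A\Pi .
\end{equation}
Also, the surface measure changes along the flow at the rate $\tr(\Pi A)=O(1)$.

\begin{theorem}\label{thm.E}
Under the assumptions \eqref{eq.A}, one has $|dE_r/dt|\ls C$ for $1\ls r\ls m$.
\end{theorem}

\begin{proof}
Write $E_r=I_r+B_r$ for the interior and surface integrals in \eqref{eq.Er}, and put
\[
V=(V_i)=(\D^rv_i),\qquad G_j=\D^rF_j,\qquad P=\D^rp.
\]
These are bounded in $L^2(\dm)$ by Lemmas \ref{lem.U} and \ref{lem.p}.

\subsection*{Step 1: The interior integral}
Apply $\D^r$ to \eqref{eq.col}. By \eqref{eq.comm},
\[
D_tV+\D P=X_jG_j+R,\qquad D_tG_j=X_jV+R_j,\qquad \D_iV_i=0,
\]
with $\norm R_0+\norm{R_j}_0\ls C$. Let $L$ antisymmetrize the vector index with one derivative index, so that $L\D^rw=\D^{r-1}\curl w$ and $L\D P=0$. In terms of the symmetric form
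\[
\QQ(V,V')=Q(V_i,V_i')+\langle LV,LV'\rangle
\]
we have $I_r=\int_\dm\big(\QQ(V,V)+\QQ(G_j,G_j)\big)dx$. By Lemmas \ref{lem.U} and \ref{lem.q}, applying $D_t$, $X_j$ or $\D$ to the coefficients of $Q$ and $\QQ$ gives bounded functions. Hence, by \eqref{eq.transport},
\begin{align}
\frac12\frac{dI_r}{dt}
&=\int_\dm\Big(\QQ(V,X_jG_j)+\QQ(X_jV,G_j)-Q(V_i,\D_iP)\Big)dx+O(1)\notag\\
&=\int_\dm\Big(X_j\big[\QQ(V,G_j)\big]-\D_i\big[Q(V_i,P)\big]\Big)dx+O(1)\notag\\
&=-\int_\G\langle N_iV_i,\Pi P\rangle\,dS+O(1).\label{eq.int}
\end{align}
If $r=1$, then $\Pi P=0$ and $B_1=0$, and the proof is complete.

\subsection*{Step 2: The surface integral}
Let $r\gs2$. Let $A$ act on a tensor as the sum of its actions on the slots, $(AP)_{i_1\cdots i_r}=\sum_l\D_{i_l}v_k\,P_{i_1\cdots k\cdots i_r}$. Expanding $\D^r(v_k\D_kp)$ and using $\D p=-aN$, we find on $\G$
\begin{equation}\label{eq.DtP}
D_tP+AP=aN_iV_i+\D^rD_tp+O\Big(\sum_{j=2}^{r-1}|\D^jv|\,|\D^{r+1-j}p|\Big).
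\end{equation}
Each factor in the sum has order at most $m-1$, so it is bounded in $L^4(\G)$ by \eqref{eq.trace}. The last identity in \eqref{eq.kin}, used in each slot, gives
\[
\Pi D_t(\Pi P)=\Pi(D_tP+AP)-\Pi A(\Pi P).
\]
By Lemmas \ref{lem.p} and \ref{lem.Dtp}, it follows that
\[
\norm{\Pi D_t(\Pi P)-a\,\Pi(N_iV_i)}_{L^2(\G)}\ls C.
\]
The measure $dS/a$ changes at a bounded rate, by \eqref{eq.kin} and \eqref{eq.A}. Thus
\[
\frac12\frac{dB_r}{dt}=\int_\G\langle\Pi D_t(\Pi P),\Pi P\rangle\frac{dS}a+O(1)
=\int_\G\langle N_iV_i,\Pi P\rangle\,dS+O(1).
\]
Adding this to \eqref{eq.int} proves the theorem.
\end{proof}

\section{Recovery of the A Priori Assumptions}\label{sec.close}

Theorem \ref{thm.E} and \eqref{eq.kin} control the first two quantities in \eqref{eq.A}. It remains to control $K$. Let $\kappa(t)\ls K(t)$ be the maximum over $\G$ of the operator norm of $\theta$, and let $\Phi_t:\Gamma_0\to\G$ be the flow of $v$.

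\begin{lemma}\label{lem.kappa}
One has $\kappa(t)\ls K(0)+Ct^{1/2}$.
\end{lemma}

\begin{proof}
Differentiating $\D p=-aN$ tangentially gives $\theta=-a^{-1}\Pi\D^2p$. By \eqref{eq.kin}, and \eqref{eq.DtP} with $r=2$,
\[
|D_t\theta|\ls C\big(|\D^2v|+|\D^2p|+|\D^2D_tp|\big).
\]
Recall that $v$, $p$ and $D_tp$ are bounded in $H^m$. If $m\gs4$, the right side is $O(1)$, and we integrate in time.

Otherwise $m=3$ and $n=2$, and \eqref{eq.trace} gives $\norm{D_t\theta}_{L^2(\G)}\ls C$. Let $s$ be arclength and $\tau$ the unit tangent. The curvature is $\sigma=\tr\theta=-a^{-1}\D^2p(\tau,\tau)$. Since $|\D_sa|+|\D_s\tau|\ls C|\D^2p|$, we have
\[
|\D_s\sigma|\ls C\big(|\Pi\D^3p|+|\D^2p|^2\big),
\]
which is bounded in $L^2(\G)$ by Lemma \ref{lem.p} and \eqref{eq.trace}. The map $\Phi_t$ changes arclength by a factor between $e^{-Ct}$ and $e^{Ct}$. So $g=\sigma(t)\circ\Phi_t-\sigma(0)$ satisfies $\norm g_{L^2(\Gamma_0)}\ls Ct$ and $\norm{\D_sg}_{L^2(\Gamma_0)}\ls C$. Each component of $\Gamma_0$ is a closed curve of length $\ell\gs2\pi/K(0)$, and on it
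\[
\max g^2\ls\frac1\ell\int g^2\,ds+2\int|g\,\D_sg|\,ds\ls Ct.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.K}
One has $K(t)\ls\frac87K(0)+Ct^{1/2}$.
\end{lemma}

\begin{proof}
Let $x,y\in\G$ and $\delta=1/(6K(0))\gs1/(6M)$. If $|x-y|\ls\delta$, then $|d|\ls\delta/2$ on the segment $[x,y]$, so $K(t)|d|\ls1/8$ there. Integrating the bound for $\D N$ in Lemma \ref{lem.collar} along the segment gives $|N(x)-N(y)|\ls\frac87\kappa(t)|x-y|$, and Lemma \ref{lem.kappa} applies.

If $|x-y|>\delta$, write $x=\Phi_t(x_0)$ and $y=\Phi_t(y_0)$. Since $|v|+|D_tN|\ls C$,
\[
|N(x)-N(y)|\ls K(0)|x_0-y_0|+Ct\ls K(0)|x-y|+Ct\ls\big(K(0)+Ct/\delta\big)|x-y|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The function $K(t)$ is continuous, because the embedding $\Phi_t$ and the map $N\circ\Phi_t$ depend continuously on $t$ in $C^1(\Gamma_0)$. The function $\min_\G a$ is also continuous, and so is $E(t)$ as long as $a>0$ and $\iota_0(t)>d_0/2$. Both of these strict inequalities follow from \eqref{eq.A}. Hence there is a largest $T_*\in[0,\min(T,1)]$ such that \eqref{eq.A} holds on $[0,T_*]$. On this interval, Theorem \ref{thm.E}, \eqref{eq.kin} and Lemma \ref{lem.K} give
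\begin{equation}\label{eq.better}
E(t)\ls E(0)+Ct,\qquad \min_\G a\gs\frac1{\E(0)}-Ct,\qquad K(t)\ls\frac87K(0)+Ct^{1/2}.
\end{equation}

The three initial values are bounded below in terms of $M$. First, $1/\E(0)\gs1/M$. Next, at $t=0$ Lemma \ref{lem.p} gives $1/M\ls a\ls C\norm p_m\ls CE(0)$. Finally, $\idm_0$ has volume at most $M$ and contains a ball of radius $1/(2K(0))$, so $K(0)\gs1/C$.

Thus there is $T_M\in(0,1]$, independent of the solution, such that \eqref{eq.better} makes all three inequalities in \eqref{eq.A} strict for $t\ls\min(T_*,T_M)$. If $T\ls T_M$, continuity forces $T_*=T$, and \eqref{eq.A} is the conclusion of the theorem.

We may take $T_M$ nonincreasing in the integer $M\gs1$. Define $\T$ by evaluating, at the right side of \eqref{eq.M}, the piecewise linear function whose value at $M-1$ is $T_M$. Then $\T$ is continuous and positive, and $\T\ls T_M$ for the least $M$ allowed by \eqref{eq.M}.
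\end{proof}

\appendix

\section{The Distance Function and Some Standard Inequalities}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary $\Gamma$. Define $N$, $d$, $\theta$, $\iota_0$, $K$ and $\kappa\ls K$ as above. The first lemma is known (compare \cite{LP}), and we include its proof.

\begin{lemma}\label{lem.collar}
One has $K=1/\iota_0$. On $\{|d|<1/K\}$ the nearest boundary point $\bar x$ is unique, $d$ and $\bar x$ are smooth, and $N=-\D d$ equals $N(\bar x)$. The operator norm of $\D N$ there is at most $\kappa/(1-\kappa|d|)$. For $0<\rho<\iota_0$, the domain $\Omega$ is a union of open balls of radius $\rho$.
\end{lemma}

\begin{proof}
Let $\Psi(y,s)=y-sN(y)$. Any point $y\in\Gamma$ nearest to $x$ satisfies $x=\Psi(y,d(x))$. Two such points $y,z$ satisfy $|y-z|=|d(x)|\,|N(y)-N(z)|$. So on $\{|d|<1/K\}$ the nearest point is unique, and hence continuous.

On $\Gamma\times(-1/K,1/K)$ the map $\Psi$ is a local diffeomorphism, since $I-s\theta$ is invertible. Its continuous right inverse $x\mapsto(\bar x,d(x))$ is therefore smooth and has open image. That image is $\{(y,s):d(\Psi(y,s))=s\}$, which is also relatively closed and contains $\Gamma\times\{0\}$. It is thus all of $\Gamma\times(-1/K,1/K)$, and $\iota_0\gs1/K$. Differentiating $d(\Psi(y,s))=s$ gives $-\D d=N(\bar x)$. Differentiating $N(\Psi(y,s))=N(y)$ then gives $\D N=\theta(I-d\,\theta)^{-1}$, with $\theta$ evaluated at $\bar x$.

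Conversely, let $0<\rho<\iota_0$. Injectivity forces $d(\Psi(y,\pm\rho))=\pm\rho$ for all $y\in\Gamma$. As $d$ is $1$-Lipschitz, it follows that $|y-z\pm\rho(N(y)+N(z))|\gs2\rho$ for all $y,z\in\Gamma$ and both signs. Adding the squares gives
\[
|y-z|^2\gs\rho^2\big(4-|N(y)+N(z)|^2\big)=\rho^2|N(y)-N(z)|^2,
\]
so $K\ls1/\iota_0$. Finally, a point $x\in\Omega$ lies in the ball $B(x,\rho)\subset\Omega$ if $d(x)\gs\rho$, and in $B(\Psi(\bar x,\rho),\rho)\subset\Omega$ otherwise.
\end{proof}

A union of open balls of radius $\rho$ satisfies the cone condition, with a cone depending only on $\rho$. The following inequalities are therefore special cases of \cite[Theorems 4.12 and 5.2]{AF} and \cite[(7.44)]{GT}.

\begin{lemma}\label{lem.sob}
Let $n=2$ or $3$, and let $\Omega$ be a union of open balls of radius $\rho$ with $\vol\Omega\ls M$. Then, for every $\eps>0$,
\begin{gather}
\norm f_{L^4(\Omega)}+\norm f_{L^6(\Omega)}\ls C\norm f_{H^1(\Omega)},\qquad
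\norm f_{L^\infty(\Omega)}\ls C\norm f_{H^2(\Omega)},\\
\norm f_{H^{m-1}(\Omega)}\ls\eps\norm f_{H^m(\Omega)}+C_\eps\norm f_{L^2(\Omega)},\label{eq.interp}\\
\norm f_{L^2(\Omega)}\ls C\norm{\D f}_{L^2(\Omega)}\quad\text{if } f=0\text{ on }\Gamma .
\end{gather}
Here $C$ depends only on $\rho$ and $M$, and $C_\eps$ only on $\rho$, $m$ and $\eps$.
\end{lemma}

\end{document}
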